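\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Normal spanning trees, one path at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Pitz's theorem that a connected graph
has a normal spanning tree if and only if its vertex set is a countable union of
$TK^{\aleph_0}$-dispersed sets. The tree is grown by adding a single path to
each remaining component at each step.

The proof needs less than dispersedness: it is enough that each of the sets
meets every subdivided infinite clique in only finitely many vertices.
\end{abstract}

\maketitle

\section{Overview}

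Let $T$ be a spanning tree of a graph $G$, with a root. If every edge of $G$
joins a vertex to one of its ancestors in $T$, then $T$ is \emph{normal}. There
are two classical answers to the question of which graphs have such a tree. The
first is due to Jung~\cite{Jung}. It concerns \emph{dispersed} sets, those
vertex sets that can be separated from any given ray by finitely many vertices.

\begin{theorem}[Jung, 1969]\label{thm_jung}
A connected graph has a normal spanning tree precisely when countably many
dispersed sets cover its vertices.
\end{theorem}

The second, due to Halin~\cite{Halin}, is a sufficient condition.

\begin{theorem}[Halin, 1978]\label{thm_halin}
If a connected graph contains no subdivided infinite clique, then it has a normal
spanning tree.
\end{theorem}

A set $U\subseteq V(G)$ is \emph{$TK^{\aleph_0}$-dispersed} if for every
subdivided infinite clique $K\subseteq G$ some finite set of vertices meets all
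$U$--$K$ paths in $G$. Brochet and Diestel~\cite{BD} conjectured that these sets
can replace the dispersed sets in Theorem~\ref{thm_jung}, which would unify the
two criteria. Pitz~\cite{Pitz20} proved their conjecture. We give a simpler proof
of his theorem, which is the equivalence of (i) and (ii) below. Condition (iii),
which we have not seen elsewhere, comes out of the same argument.

\begin{theorem}\label{thm_main}
The following are equivalent for every connected graph $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ has a normal spanning tree.
\item $V(G)$ is a countable union of $TK^{\aleph_0}$-dispersed sets.
\item $V(G)$ is a countable union of sets $V_k$ such that every subdivided
infinite clique in $G$ has only finitely many vertices in each $V_k$.
\end{enumerate}
\end{theorem}

Condition (iii) asks strictly less of the individual sets than (ii) does. If we
attach a leaf to every vertex of an infinite clique, the set of leaves meets no
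subdivided infinite clique, but it is not $TK^{\aleph_0}$-dispersed.

We take the outline of our proof from \cite{Pitz20}: grow a tree in $\omega$
steps, into all remaining components at once, and find a subdivided clique on the
neighbours of any component that is left at the end. In \cite{Pitz20}, each step
covers several vertices of a component $D$, namely a neighbour of every vertex in
$N(D)$ and one vertex from the first $V_k$ that meets $D$. This calls for a lemma
on extending normal trees over finite sets. The analysis then finds a ray, shows
that infinitely many vertices dominate it, shows separately that a finite union
of the $V_k$ cannot be finitely separated from it, and transfers this to a
clique. The later extension to fat cliques in \cite{Pitz21} relies on the same
lemma and also on maximal systems of independent paths; Bowler and
Reich~\cite{BR} generalise that result to connectoids. We do not treat fat
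cliques here.

The new idea is to aim at just one vertex of $D$, which is \emph{both} adjacent
to a prescribed vertex of $N(D)$ \emph{and} in a prescribed set $V_k$. A single
vertex can be reached by a path, as in the usual proof that countable connected
graphs have normal spanning trees (see \cite{Jung} and
\cite[Theorem~8.2.4]{Diestel}), so no extension lemma is needed. Moreover, the
clique we obtain passes through infinitely many vertices of one $V_k$. This is
already a contradiction, so the ray, its domination and the separation argument
all disappear. The proof uses no earlier results.

\section{The proof}

In a tree with root $r$, we write $u\leq v$ if $u$ lies on the path from $r$ to
$v$, and we call the length of this path the \emph{height} of $v$. A \emph{chain}
is a set of pairwise comparable vertices; note that its elements have distinct
heights. For a subgraph $D\subseteq G$, let $N(D)$ be the set of vertices outside
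$D$ that have a neighbour in $D$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(i)$\Rightarrow$(ii). We check the standard fact that, for each $h\in\N$, the set
$L$ of vertices of height $h$ in a normal spanning tree is
$TK^{\aleph_0}$-dispersed. Let $b$ be a branch vertex of a subdivided infinite
clique $K\subseteq G$, and put $A=\{v\colon v\geq b\}$ and $S=\{v\colon v<b\}$.
As $S$ is finite, the component of $K-S$ containing $b$ contains all but finitely
many vertices of $K$. By normality, every edge leaving $A$ ends in $S$, so this
component lies in $A$. In particular there is another branch vertex above $b$,
and hence we may choose $b$ of height greater than $h$. Then $L\cap A=\emptyset$,
and the finite set $S\cup(V(K)\setminus A)$ meets all $L$--$K$ paths.

\smallskip
(ii)$\Rightarrow$(iii). A set that meets all $U$--$K$ paths, including the
trivial ones, contains $U\cap V(K)$.

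\smallskip
(iii)$\Rightarrow$(i). Let $V_0,V_1,\dots$ be as in (iii), and fix a sequence
$(h_n,k_n)_{n\in\N}$ in which every pair of natural numbers occurs infinitely
often. Starting from any single vertex $T_0=\{r\}$, we construct trees
$T_0\subseteq T_1\subseteq\cdots$ in $G$, rooted at $r$, such that $N(D)$ is a
finite chain in $T_n$ for every component $D$ of $G-T_n$. This chain is non-empty
since $G$ is connected; let $t_D$ be its greatest element. We obtain $T_{n+1}$ by
doing the following for every component $D$ of $G-T_n$.
\begin{quote}
\itshape
Pick a vertex $y_D\in D$, if possible one that lies in $V_{k_n}$ and has a
neighbour of height $h_n$ in $T_n$. Take a path $P_D\subseteq D$ from a neighbour
of $t_D$ to $y_D$, and attach it to $T_n$ by the edge from $t_D$ to its first
vertex.
\end{quote}
Then $N(D)\cup V(P_D)$ is a finite chain in $T_{n+1}$, with $P_D$ at the top.
Every component $D'$ of $G-T_{n+1}$ is a component of some $D-P_D$, so $N(D')$
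lies in such a chain, as required. Since $D$ is connected, $D'$ has a neighbour
on $P_D$, and therefore
\begin{equation}\label{eq_top}
t_{D'}\in P_D.
\end{equation}

Let $T=\bigcup_n T_n$. Adjacent vertices of $G$ that lie in $T$ are comparable:
if one was added on $P_D$ and the other no later, then both belong to the chain
$N(D)\cup V(P_D)$. So it remains to show that $T$ spans $G$.

Suppose that $G-T$ has a component $C$. Let $D_n$ be the component of $G-T_n$
containing $C$, and write $P_n=P_{D_n}$. The set $N(C)\subseteq V(T)$ is
infinite, for otherwise it would lie in some $T_n$, giving
$C=D_n\supseteq P_n$ although $P_n\subseteq T$. The paths $P_0,P_1,\dots$ are
disjoint, and by \eqref{eq_top} each is joined to the next by an edge. Hence the
sets
\[
H_n=V(P_n)\cup V(P_{n+1})\cup\cdots
\]
are connected in $G$, and every finite set of vertices is disjoint from some
$H_n$.

For each $x\in N(C)$, choose $k(x)$ so that $x$ has a neighbour in
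$C\cap V_{k(x)}$. We claim that
\begin{equation}\label{eq_nbr}
\text{$x$ has a neighbour in $H_n\cap V_{k(x)}$ for every $n\in\N$.}
\end{equation}
Indeed, let $h$ be the height of $x$, and take $m\geq n$ with $x\in T_m$ and
$(h_m,k_m)=(h,k(x))$. As $C\subseteq D_m$, the preferred choice of $y_{D_m}$ was
possible. So $y_{D_m}\in H_n$ lies in $V_{k(x)}$ and has a neighbour of height
$h$ in $T_m$. This neighbour is $x$, because both have height $h$ and lie in the
chain $N(D_m)$.

By \eqref{eq_nbr} and the connectedness of the $H_n$, any two vertices
$x,x'\in N(C)$ are joined by a path that starts with an edge from $x$ to
$V_{k(x)}$ and whose inner vertices, of which there is at least one, avoid any
given finite set. We can thus build a subdivided infinite clique greedily. For
$j=0,1,\dots$, pick $x_j\in N(C)$ outside the finite graph built so far, and for
each $i<j$ in turn add such a path from $x_i$ to $x_j$ whose inner vertices are
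all new. The paths starting at $x_0$ have distinct second vertices, and all of
these lie in $V_{k(x_0)}$. This contradicts (iii).
\end{proof}

To prove Theorem~\ref{thm_halin} alone, one can drop the sets $V_k$ altogether.
The algorithm then runs through the heights, visiting each infinitely often, and
extends the tree by a path to a neighbour of the vertex of $N(D)$ at the current
height whenever there is such a vertex.

\end{document}
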